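\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\cc}{\mathcal C}
\newcommand{\dd}{\mathcal D}
\newcommand{\lc}{\mathcal L}
\newcommand{\mm}{\mathcal M}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Two parameters: a short proof]{A short proof of the spectral estimates
for Ruelle operators with two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petkov and Stoyanov continued the zeta function $\zeta(s,z)$ of an Axiom A flow
beyond the line $\Re s=P_f$ by estimating the iterates of the Ruelle operator
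$L_{f-s\tau+zg}$. We give a short proof of their theorem which starts from their
assumptions on the flow and uses no previously known estimate of Dolgopyat type.
Invariant cones, Dolgopyat operators and the smoothing of potentials are replaced
by two inequalities in $L^2$. For $\alpha$-H\"older $g$ the spectral estimates
are obtained for $|\Im z|\le B|\Im s|^{\alpha}$ with $B$ small. An example shows
that this range is optimal up to the value of $B$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C^2$ weak mixing Axiom A flow $\phi_t$ on a complete Riemannian
manifold, and a basic set $\Lambda$ which is not a single closed orbit. For
nearby $p,y\in\Lambda$, let $[p,y]$ be the point where the local stable manifold
$W^s_\ep(p)$ meets the local weak unstable manifold of $y$. The {\it temporal
distance} $\Delta(p,y)$ is the small number $t$ with
$\phi_t([p,y])\in W^u_\ep(y)$.

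Fix a Markov family of pseudo-rectangles $R_i=[U_i,S_i]$, $1\le i\le k$, with an
aperiodic transition matrix (see \cite{B}, \cite{St}). Let $(X,\sigma)$ be the
corresponding one-sided subshift, $\pi:X\to\bigcup U_i$ the coding map and
$\tau>0$ the first return time. For $x,y\in X$ with $x_0=y_0$ we write $d(x,y)$
for the distance between $\pi x$ and $\pi y$, scaled so that $d\le1$. Diameters
of cylinders refer to $d$. A word $v$ has length $|v|$ and defines a cylinder
$[v]$. Concatenations $vx$ are understood to be admissible. Under the Standing
Assumptions of \cite{PeS1}, recalled in Sect.~3, there are $c_0\in(0,1]$ and
$\gamma_1>\gamma_0>1$ with
\begin{equation}\label{hyp}
c_0\gamma_1^{-|v|}\,d(x,y)\le d(vx,vy)\le c_0^{-1}\gamma_0^{-|v|}\,d(x,y).
\end{equation}

For $h:X\to\C$ and $0<\beta\le 1$, let $|h|_\beta$ be the least constant such
that $|h(x)-h(y)|\le|h|_\beta\,d(x,y)^\beta$ whenever $x_0=y_0$, and put
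$$\|h\|_{\beta,b}=\|h\|_\infty+|h|_\beta/|b|,\qquad |b|\ge1 .$$
For a potential $q$ we only compare points with $x_0x_1=y_0y_1$, and we denote
the resulting constant by $[q]_\beta$. The Standing Assumptions give
$[\tau]_1<\infty$. The H\"older functions of \cite{PeS1} are defined off the
orbits of the boundaries of the rectangles, and they extend to $X$ with the same
norms. We set
$$q^n=q+q\circ\sigma+\dots+q\circ\sigma^{n-1},\qquad
L_qh(x)=\sum_{\sigma y=x}e^{q(y)}h(y).$$

Let $F,G:\Lambda\to\R$ be H\"older. For a primitive closed orbit $\gamma$, denote
by $\lambda(\gamma)$ its period and by $\lambda_F(\gamma)$, $\lambda_G(\gamma)$
the integrals of $F$, $G$ along it. The zeta function with two parameters is
$$\zeta(s,z)=\prod_\gamma
\Bigl(1-e^{\lambda_F(\gamma)-s\lambda(\gamma)+z\lambda_G(\gamma)}\Bigr)^{-1}.$$
The integrals of $F$ and $G$ between consecutive returns are cohomologous to
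functions $f$ and $g$ on $X$ which are H\"older in the symbolic sense
\cite[Proposition 1.2]{PP}. Let $\Pr$ be the topological pressure, and define
$P_f\in\R$ by $\Pr(f-P_f\tau)=0$. The following is Theorem 1 of Petkov and
Stoyanov \cite{PeS1}.

\begin{thm}\label{tzeta}
Under the Standing Assumptions, for all H\"older $F,G$ there is $\eta_0>0$ such
that $\zeta(s,z)$ extends analytically and without zeros to the set
$$\Re s\ge P_f-\eta_0,\qquad |z|\le\eta_0,\qquad s\ne s(z).$$
Here $s(z)$ is the solution near $P_f$ of $\Pr(f-s\tau+zg)=0$, and it is a simple
pole of $\zeta(\cdot,z)$.
\end{thm}

Its substance is the following spectral estimate.

\begin{thm}\label{ttwo}
Let the Standing Assumptions hold, let $0<\beta\le\alpha\le1$, and let $f,g$ be
real with $[f]_\alpha,[g]_\alpha<\infty$. Suppose that either $0<\nu<\alpha$ and
$B>0$ is arbitrary, or $\nu=\alpha$ and $B>0$ is sufficiently small. Then for
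each $\ep>0$ there are $\rho\in(0,1)$ and $a_0,b_0,C>0$ such that
\begin{equation}\label{two}
\|L^m_{f-(P_f+a+\ii b)\tau+(c+\ii w)g}\,h\|_{\beta,b}
\le C\rho^m|b|^\ep\,\|h\|_{\beta,b},\qquad m\ge1,
\end{equation}
whenever $|a|,|c|\le a_0$, $|b|\ge b_0$ and $|w|\le B|b|^\nu$.
\end{thm}

This corresponds to parts (b) and (c) of \cite[Theorem 5]{PeS1}. Part (a), on
smoothed potentials, is proved in full in Sect.~4. Part (b) is stated in
\cite{PeS1} for all $\nu<1$, and part (c), where $\alpha=\nu=1$, for all $B$.
We do not prove these additional cases, because they are false: counterexamples
are given in Sect.~5. Theorem \ref{tzeta} needs only bounded $w$ and is not
affected. A still larger range of $w$ was stated in \cite{PeS2}, and that
condition was modified in the corrigendum \cite{PeS3}.

Estimates of the form \eqref{two} with one parameter go back to Dolgopyat
\cite{D}, and under the present assumptions to Stoyanov \cite{St}. In their
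method each iterate of $h$ is dominated by a positive function from an invariant
cone. This majorant is then lowered by one of a family of damping operators,
selected by a case analysis of the modulus and the argument of the iterate. The
papers \cite{PeS1}, \cite{PeS2} carry the second parameter through this
construction for smoothed potentials and afterwards remove the smoothing. The
recent treatments of Gibbs measures in \cite{Ch}, \cite{KMNW} handle H\"older
weights directly, but they keep the cones and the damping. For smooth reference
measures one can use oscillatory integrals instead \cite{L}, \cite{BW},
\cite{CF}.

Our proof has no majorants. The loss of $L^2$ norm under the normalized operator
$\lc^n$ equals a variance over the inverse branches. Non-integrability bounds
this variance from below, which gives
$$\|\lc^nh\|_2\le(1-2c_1)\|h\|_2+\theta^n\|\nabla h\|_2,\qquad \theta<1,$$
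where $\nabla h$ is a pointwise H\"older constant at the scale $1/|b|$. We
compare two families of branches of fixed total weight, rather than two single
branches, and so $c_1>0$ does not depend on $n$. Together with a Lasota--Yorke
inequality for $\nabla h$, this makes a fixed power of $\lc$ a contraction in a
single norm. The second parameter contributes only a small error in the phases.

Several ingredients are borrowed. The comparison of branches at the scale $1/|b|$
and the passage through $L^2$ come from \cite{D}. The cylinder metric $D$, Lemma
\ref{lcyl} and the nested sets in the proof of Lemma \ref{luni} come from
\cite{St}. The variance identity is a quantitative form of the convexity argument
in \cite[Chapter 4]{PP}, and $\nabla h$ is a pointwise gradient in the spirit of
\cite{H}. Lemma \ref{lruelle} is Ruelle's telescoping argument (\cite{R}; see
\cite{PoS}, \cite{W}). Theorems \ref{tzeta} and \ref{ttwo} are proved below using
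only classical symbolic dynamics and thermodynamic formalism.

\section{Distortion bounds and Ruelle's lemma}

For $x\ne y$ with $x_0=y_0$, let $D(x,y)$ be the diameter of the smallest
cylinder containing $x$ and $y$, and let $D(x,x)=0$. Then $d\le D\le1$, and
\eqref{hyp} holds for $D$ too. If the longest common initial word of $x,y$ has
length $n$, then $C^{-1}\gamma_1^{-n}\le D(x,y)\le C\gamma_0^{-n}$. Hence the
H\"older functions for $D$ are exactly the symbolic H\"older functions. All our
seminorms can be formed with $d$ or with $D$. A superscript $D$ specifies the
latter, and the other formulas of this section hold for both. Summing a geometric
series, we get for $|v|=n$
\begin{equation}\label{dist}
|q^n(vx)-q^n(vy)|\le T_\beta[q]_\beta\,d(x,y)^\beta,\qquad
T_\beta=\frac1{c_0(\gamma_0^\beta-1)} .
\end{equation}

Let $u$ be a real potential with
\begin{equation}\label{class}
\|u\|_\infty+[u]^D_\alpha\le K .
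\end{equation}
From now on, constants $C$ may depend on the flow, the Markov family, $K$ and the
exponents, but not on $u$, $b$ or the number of iterations. By the
Ruelle--Perron--Frobenius theorem \cite[Theorem 2.2]{PP}, $e^{-n\Pr(u)}L_u^n1$
converges uniformly to a function $h_u>0$ with $L_uh_u=e^{\Pr(u)}h_u$, whose mean
with respect to the eigenmeasure is $1$. We have
\begin{equation}\label{rpf}
|\log h_u|_\beta\le T_\beta[u]_\beta,\qquad C^{-1}\le h_u\le C,\qquad
C^{-1}\le e^{-n\Pr(u)}L_u^n1\le C .
\end{equation}
Indeed, the first bound follows for every $\beta$ from \eqref{dist}. The second
follows from the first, the eigenvalue equation and aperiodicity, and the third
follows from the second.

Now let $q$ be a complex potential with $\Re q=u$ and $[q]_\beta\le C|b|$. For
$|v|=m$ put $k_v=L_q^m1_{[v]}$. Thus $k_v(x)=e^{q^m(vx)}$ if $vx$ is admissible,
and $k_v(x)=0$ otherwise. From \eqref{dist} and the inequality
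$|e^\omega-e^{\omega'}|\le|\omega-\omega'|\max(|e^\omega|,|e^{\omega'}|)$ we get
$\|k_v\|_{\beta,b}\le C\|k_v\|_\infty$. Also $|k_v|$ varies by a bounded factor
on each $[i]$, by \eqref{dist} for $u$. So \eqref{rpf} gives
\begin{equation}\label{kv}
\sum_{|v|=m}\|k_v\|_{\beta,b}\le Ce^{m\Pr(u)} .
\end{equation}
Since $L_q^mh(x)=\sum_vk_v(x)h(vx)$, it follows from \eqref{hyp} that
\begin{equation}\label{ly}
\|L_q^mh\|_{\beta,b}\le
Ce^{m\Pr(u)}\bigl(\|h\|_\infty+\gamma_0^{-\beta m}\|h\|_{\beta,b}\bigr).
\end{equation}

\begin{lem}\label{lruelle}
For such $q$, the sums $Z_n(q)=\sum_{\sigma^nx=x}e^{q^n(x)}$ satisfy
$$|Z_n(q)|\le C|b|\sum_{m=1}^n\gamma_0^{-\beta m}e^{m\Pr(u)}
\|L_q^{n-m}\|_{\beta,b}.$$
\end{lem}

\begin{proof}
Choose $x_v\in[v]$ for every word $v$, taking $x_v=vvv\cdots$ when this is
admissible. Put $Y_m=\sum_{|v|=m}(L_q^n1_{[v]})(x_v)$. Then $Y_n=Z_n(q)$. If
$\bar v$ is $v$ without its last letter, then for $2\le m\le n$
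$$Y_m-Y_{m-1}=\sum_{|v|=m}
\bigl((L_q^{n-m}k_v)(x_v)-(L_q^{n-m}k_v)(x_{\bar v})\bigr).$$
Both $x_v$ and $x_{\bar v}$ lie in $[\bar v]$, which has diameter at most
$C\gamma_0^{-m}$. By \eqref{kv}, $|Y_m-Y_{m-1}|$ is at most the $m$th term of the
claimed bound, and $|Y_1|$ is at most the first term.
\end{proof}

\section{Assumptions on the flow and their symbolic form}

For $p\in\Lambda$, let $B_t(p,r)$ be the set of points $p'\in\Lambda$ on the
local unstable manifold of $p$ whose orbit stays within distance $r$ of that of
$p$ during the time interval $[0,t]$. A unit vector in $E^u(p)$ is {\it tangent
to $\Lambda$} if, up to sign, it is a limit of vectors $e/\|e\|$ with $e\to0$ and
$\exp^u_p(e)\in\Lambda$. The {\bf Standing Assumptions} are the following, for
some $\ep_0>0$.

\medskip

(A) The local stable holonomy maps over $\Lambda$ are uniformly Lipschitz.

\medskip

(B) {\it Local non-integrability} (LNIC). There are $p_0\in\Lambda$ and
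$\theta_0\in(0,1)$ with this property. Let
$\hat p\in\Lambda\cap W^u_{\ep_0}(p_0)$, let $\eta$ be a unit vector tangent to
$\Lambda$ at $\hat p$, and let $0<\ep\le\ep_0$. Then there are
$\tilde p\in\Lambda\cap W^u_\ep(\hat p)$,
$y_1,y_2\in\Lambda\cap W^s_\ep(\tilde p)$ and $\delta,\ep'>0$ such that
$$|\Delta(p',[p,y_1])-\Delta(p',[p,y_2])|\ge\delta\|e\|$$
whenever $p\in\Lambda\cap W^u_{\ep'}(\tilde p)$, $p'=\exp_p^u(e)\in\Lambda$,
$\|e\|\le\ep'$ and $\langle e,\eta_p\rangle\ge\theta_0\|e\|$. Here $\eta_p$ is
the parallel translate of $\eta$ to $p$ within the unstable
manifold.\footnote{In \cite{PeS1} the letter $\ep$ also bounds the distance from
$\hat p$ to $p_0$. We read the condition as allowing $\tilde p$ to be arbitrarily
near a given $\hat p$. This costs no generality: (LNIC) enters \cite{PeS1}
through Lemma 6 there, and parts (b) and (d) of that lemma, combined with Lemma
\ref{lcyl} and Step 3 in the Appendix, also yield Lemma \ref{luni}, which is our
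only use of (B).}

\medskip

(C) {\it Regular distortion.} For $0<r'\le r\le\ep_0$ there is $R$ such that
$\diam B_t(p,r)\le R\diam B_t(p,r')$ for all $p\in\Lambda$, $t>0$. For
$0<r\le\ep_0$ and $\ep\in(0,1)$ there is $r'\in(0,r]$ such that
$\diam B_t(p,r')\le\ep\diam B_t(p,r)$ for all $p\in\Lambda$, $t>0$.

\medskip

For $x_0=y_0$ and $|v|=n$ put $\Delta_v(x,y)=\tau^n(vx)-\tau^n(vy)$. With
$T=\max(1,T_1[\tau]_1)$ we have
\begin{equation}\label{coc}
|\Delta_v(x,y)|\le T\,d(x,y),\qquad
\Delta_{v'v}(x,y)=\Delta_v(x,y)+\Delta_{v'}(vx,vy).
\end{equation}
A {\it past} of $x$ is a left-infinite word $\xi$ such that $\xi x$ is
admissible. Let $\xi_n$ consist of its last $n$ letters. By \eqref{hyp} and
\eqref{coc}, the limit $\Delta_\xi=\lim\Delta_{\xi_n}$ exists, and \eqref{coc}
extends to pasts. Conditions (B) and (C) are used only through the next two
lemmas, which are proved in the Appendix.

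\begin{lem}\label{lcyl}
{\rm(a)} There is $\rho_0\in(0,1)$ such that $\diam\cc'\ge\rho_0\diam\cc$
whenever $\cc'$ is a subcylinder of $\cc$ of co-length $1$.

{\rm(b)} As $\ell\to\infty$, $\diam\dd/\diam\cc\to0$ uniformly over all cylinders
$\cc$ and their subcylinders $\dd$ of co-length $\ell$.
\end{lem}

\begin{lem}\label{luni}
There is $\delta\in(0,1)$ such that for every cylinder $\cc$ and every $x\in\cc$
one can find $y\in\cc$ and pasts $\xi^1,\xi^2$ with
$|\Delta_{\xi^1}(x,y)-\Delta_{\xi^2}(x,y)|\ge\delta\diam\cc$.
\end{lem}

\section{Spectral estimates when $b$ is the leading parameter}

We collect the real part of the potential in a function $u$, and the part of the
phase not coming from $\tau$ in a function $\psi$.

\begin{thm}\label{tmain}
Under the Standing Assumptions, for each $\nu\in(0,1]$ there are
$\kappa=\kappa(\nu)>0$ and $b_0\ge1$ with the following property. Given
$\alpha,\beta\in(0,1]$ and $K,\ep>0$, there are $C>0$ and $\rho\in(0,1)$ such
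that
$$\|L^m_{u+\ii\psi-\ii b\tau}\|_{\beta,b}\le C\rho^m|b|^\ep e^{m\Pr(u)},
\qquad m\ge0,$$
for all $|b|\ge b_0$ and all real $u,\psi$ with
$$\|u\|_\infty+[u]_\alpha\le K,\qquad[\psi]_\nu\le\kappa|b|^\nu,\qquad
[u]_\beta+[\psi]_\beta\le K|b| .$$
The same is true if all seminorms are formed with $D$.
\end{thm}

Decreasing $\alpha$, we may assume $\alpha\le\min(\beta,\nu)$. Since $d\le D$, in
both versions \eqref{class} holds and $[\psi]^D_\nu\le\kappa|b|^\nu$. Put
$\chi=\psi-b\tau$ and $\theta=\gamma_0^{-\alpha}$. For $|v|=n\ge 1$ let
$$p_v(x)=e^{u^n(vx)-n\Pr(u)}\frac{h_u(vx)}{h_u(x)},\qquad
\Theta_v(x,y)=\chi^n(vy)-\chi^n(vx).$$
The normalized operators $\mm$ and $\lc$ are given by
$$\mm^nh(x)=\sum_{|v|=n}p_v(x)h(vx),\qquad
\lc^nh(x)=\sum_{|v|=n}p_v(x)e^{\ii\chi^n(vx)}h(vx).$$
The weights $p_v(x)$, $|v|=n$, sum to $1$, and the words ending in a given word
$v'$ have total weight $p_{v'}(x)$. By \eqref{dist} and \eqref{rpf},
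\begin{equation}\label{pv}
p_v(x)\ge e^{-C|v|},\qquad|p_v(y)-p_v(x)|\le Cp_v(x)D(x,y)^\alpha .
\end{equation}
In particular $p_v(y)\le Cp_v(x)$ whenever $x_0=y_0$.

Let $\mu$ be the equilibrium state of $u$, and let $\|\cdot\|_2$ be the norm of
$L^2(\mu)$. Since $\int\mm h\,d\mu=\int h\,d\mu$, both $\mm$ and $\lc$ have norm
at most $1$ on $L^2(\mu)$. By the Gibbs property, $\mu([x_0\dots x_{n-1}])$ is
within a factor $C$ of $e^{u^n(x)-n\Pr(u)}$. Hence, for $\ell\ge1$,
\begin{equation}\label{gibbs}
\mu(\dd)\ge e^{-C\ell}\mu(\cc)
\end{equation}
if $\dd$ has co-length $\ell$ in $\cc$. This includes the case $\cc=X$.

Choose $b_0>1/\min_i\diam U_i$. The maximal cylinders of diameter at most
$1/(T|b|)$ will be called {\it cells}. They form a finite partition of $X$, and
we write $\cc_x$ for the cell containing $x$. By Lemma \ref{lcyl}(a),
\begin{equation}\label{cell}
\rho_0\le T|b|\diam\cc_x\le1 .
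\end{equation}
Set $\delta_1=\delta\rho_0/(3T)$ and $\kappa=\delta_1/(2T_\nu)$. The next lemma
says that the phases $\Theta_v$ cannot concentrate near one value.

\begin{lem}\label{lphase}
There are an integer $\ell\ge1$ and a constant $C$, independent of $b,u,\psi$,
with the following property. For each $x\in X$ there is a subcylinder
$\dd_x\subset\cc_x$ of co-length $\ell$ such that
$$|\omega|^2\le C\sum_{|v|=n}p_v(x)\,
\bigl|\omega'-e^{\ii\Theta_v(x,y)}\omega\bigr|^2$$
for all $y\in\dd_x$, $n\ge\ell$ and $\omega,\omega'\in\C$.
\end{lem}

\begin{proof}
By Lemma \ref{luni}, \eqref{coc} and \eqref{cell}, there are $y_*\in\cc_x$ and
pasts $\xi^1,\xi^2$ such that the numbers $t_j=b\Delta_{\xi^j}(x,y_*)$ satisfy
$3\delta_1\le|t_1-t_2|\le2$. Let $\dd_x$ be the subcylinder of co-length $\ell$
containing $y_*$, and let $W_j$ be the set of words of length $n$ ending in
$\xi^j_\ell$. For $v\in W_j$ and $y\in\dd_x$,
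$$\Theta_v(x,y)-t_j=b\Delta_v(y_*,y)+b(\Delta_v-\Delta_{\xi^j})(x,y_*)
+\bigl(\psi^n(vy)-\psi^n(vx)\bigr).$$
By \eqref{coc}, \eqref{hyp} and \eqref{cell}, the first two terms have moduli at
most $\diam\dd_x/\diam\cc_x$ and $2c_0^{-1}\gamma_0^{-\ell}$. By \eqref{dist},
the third has modulus at most $T_\nu\kappa(|b|D(x,y))^\nu\le\delta_1/2$. Using
Lemma \ref{lcyl}(b), fix $\ell$ so that the total is at most $\delta_1$.

For $v\in W_1$ and $v'\in W_2$ we then have
$\delta_1\le|\Theta_v-\Theta_{v'}|\le2+2\delta_1<\pi$, so
$|e^{\ii\Theta_v}-e^{\ii\Theta_{v'}}|\ge\delta_1/2$. Therefore, for at least one
$j$, $|\omega'-e^{\ii\Theta_v}\omega|\ge\delta_1|\omega|/4$ for all $v\in W_j$.
The weight of $W_j$ is $p_{\xi_\ell^j}(x)\ge e^{-C\ell}$, whatever the value of
$n$.
\end{proof}

For $h$ with $|h|^D_\alpha<\infty$ define the bounded lower semicontinuous
function
$$\nabla h(x)=\sup_{y\ne x,\ y_0=x_0}\frac{|h(y)-h(x)|}{(|b|D(x,y))^\alpha}.$$
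By \eqref{hyp}, for $|v|=n$ we have
\begin{equation}\label{branch}
|h(vy)-h(vx)|\le C\theta^n\,\nabla h(vx)\,(|b|D(x,y))^\alpha .
\end{equation}

\begin{lem}\label{lkey}
There are $C_1>0$ and $c_1\in(0,1/2)$, independent of $n,b,u,\psi,h$, such that
\begin{align}
\nabla(\lc^nh)&\le C_1\theta^n\mm^n(\nabla h)+C_1\mm^n|h|, && n\ge1,
\label{grad}\\
\|\lc^nh\|_2&\le(1-2c_1)\|h\|_2+\theta^n\|\nabla h\|_2, && n\ge\ell .
\label{loss}
\end{align}
\end{lem}

\begin{proof}
Put $H=\lc^nh$. For $x_0=y_0$,
$$|H(y)-H(x)|\le\sum_vp_v(y)|h(vy)-h(vx)|
+\sum_v\bigl|p_v(y)e^{\ii\Theta_v(x,y)}-p_v(x)\bigr|\,|h(vx)| .$$
With $r=|b|D(x,y)$ we have
$|e^{\ii\Theta_v}-1|\le\min(2,\,Tr+T_\nu\kappa r^\nu)\le Cr^\alpha$. Now
\eqref{grad} follows from \eqref{pv} and \eqref{branch}.

For \eqref{loss}, consider the deviations of the summands from their mean, and
their variance:
$$e_v(x)=e^{\ii\chi^n(vx)}h(vx)-H(x),\qquad
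E(x)=\sum_vp_v(x)|e_v(x)|^2 .$$
Then $E=\mm^n(|h|^2)-|H|^2$, and hence
\begin{equation}\label{var}
\int E\,d\mu=\|h\|_2^2-\|H\|_2^2 .
\end{equation}
The definitions give the identity
$$H(y)-e^{\ii\Theta_v}H(x)=e^{\ii\Theta_v}e_v(x)-e_v(y)
+e^{\ii\chi^n(vy)}\bigl(h(vy)-h(vx)\bigr).$$
Insert it in Lemma \ref{lphase} with $\omega=H(x)$, $\omega'=H(y)$ and
$y\in\dd_x$. Using $p_v(x)\le Cp_v(y)$, \eqref{branch} and $|b|D(x,y)\le1$, we
get
$$|H(x)|^2\le C\Bigl(E(x)+E(y)+\theta^{2n}\mm^n\bigl((\nabla h)^2\bigr)(x)\Bigr).$$
Average over $y\in\dd_x$. Since $E\ge0$, \eqref{gibbs} allows us to replace
$E(y)$ by $C\mu(\cc_x)^{-1}\int_{\cc_x}E\,d\mu$. Integrating in $x$ and using
\eqref{var}, we obtain, with a constant $C_2$ independent of $n$,
$$\|H\|_2^2\le C_2\bigl(\|h\|_2^2-\|H\|_2^2+\theta^{2n}\|\nabla h\|_2^2\bigr).$$
This gives \eqref{loss} with $1-2c_1=(C_2/(1+C_2))^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
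Consider the norm $N(h)=\|h\|_2+(c_1/C_1)\|\nabla h\|_2$. By Lemma \ref{lkey},
for a fixed large $n$,
$$N(\lc^nh)\le(1-c_1)\|h\|_2+(1+c_1)\theta^n\|\nabla h\|_2\le(1-c_1)N(h).$$
Suppose $\|h\|_\infty+|h|_\alpha^D\le1$. Iterating, we get
$\|\lc^mh\|_2\le C\rho_1^m$ for all $m$, with $\rho_1<1$. Also
$|\lc^mh|^D_\alpha\le C|b|$ by \eqref{grad}. Compare $\lc^mh(x)$ with its mean
over the cylinder of length $j$ containing $x$. By \eqref{gibbs} this gives
$$\|\lc^mh\|_\infty\le Ce^{Cj}\rho_1^m+C|b|\theta^j .$$
Taking for $j$ a small fixed multiple of $m$, rounded up, we find
$\|\lc^mh\|_\infty\le C|b|\rho_2^m$ with $\rho_2<1$.

Let $L=e^{-\Pr(u)}L_{u+\ii\chi}$, so that $L^mh=h_u\lc^m(h/h_u)$. For any $h$ we
have $\|h\|_\infty+|h|^D_\alpha\le|b|\,\|h\|_{\beta,b}$. Thus \eqref{rpf} gives
$$\|L^mh\|_\infty\le C|b|^2\rho_2^m\|h\|_{\beta,b}.$$
By \eqref{ly}, $\|L^m\|_{\beta,b}\le C$. Applying \eqref{ly} to $L^mh$, we also
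get $\|L^{2m}\|_{\beta,b}\le C|b|^2\rho_2^m+C\gamma_0^{-\beta m}$. Hence, for
some $\rho_3<1$ and every $\ep\in(0,2]$,
\[
\|L^m\|_{\beta,b}\le C\min\bigl(1,|b|^2\rho_3^m\bigr)
\le C|b|^\ep\rho_3^{\ep m/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttwo}]
Take $u=f-(P_f+a)\tau+cg$ and $\psi=wg$. The inequality
$[\psi]_\alpha\le\kappa(\alpha)|b|^\alpha$ holds for large $|b|$ if $\nu<\alpha$,
and for all $b$ if $\nu=\alpha$ and $B[g]_\alpha\le\kappa(\alpha)$. So Theorem
\ref{tmain} applies, with $\alpha$ in place of $\nu$ and with the same $K$, $C$,
$\rho$ for all $|a|,|c|\le1$. Finally
$\Pr(u)\le a_0(\|\tau\|_\infty+\|g\|_\infty)$, so
$\rho e^{\Pr(u)}\le\sqrt\rho$ if $a_0$ is small.
\end{proof}

\noindent{\bf Smoothed potentials.}
Theorem 5(a) of \cite{PeS1} concerns smoothings $f_t,g_t$ of $f,g$, with
$t\ge1$. These have uniformly bounded $\frac\alpha2$-H\"older norms and Lipschitz
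constants $O(t)$. Put
$$u_0=f_t-(P_f+a)\tau,\qquad
f_{at}=u_0+\log h_{u_0}-\log h_{u_0}\circ\sigma-\Pr(u_0).$$
The assertion is the bound \eqref{two}, with $\beta=1$, for the potential
$f_{at}-\ii b\tau+(c+\ii w)g_t$. Here $t=O(\log|b|)$ and $|w|\le B|b|^\nu$, with
any $B>0$ and $\nu<1$. By \eqref{rpf} and \eqref{hyp}, the function
$u=f_{at}+cg_t$ has bounded $\frac\alpha2$-H\"older norm and $[u]_1=O(t)$.
Moreover $\Pr(u)=O(|c|)$ and $[wg_t]_1=O(|b|^\nu\log|b|)=o(|b|)$. So the
assertion follows in the same way from Theorem \ref{tmain} with $\beta=\nu=1$.

\section{Larger values of $w$}

We now show that the restriction on $w$ in Theorem \ref{ttwo} is necessary. Let
$\Lambda$ be the non-wandering set of the geodesic flow on a non-compact,
non-elementary, convex co-compact hyperbolic surface. This is a contact flow with
one-dimensional stable and unstable manifolds, so it satisfies the Standing
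Assumptions (see the paragraph preceding Corollary 1.2 in \cite{St}). Its
cross-sections are Cantor sets, and we choose the Markov family so that $\pi$ is
injective. Distinct cylinders of length $2$ are then a positive distance apart.
Bounded distortion of the one-dimensional inverse branches therefore gives
$D\le Cd$.

\begin{prop}
For this flow and every $\alpha\in(0,1]$ there are a real function $g$ with
$|g|_\alpha<\infty$ and integers $b_j\to\infty$ such that, with $w_j=b_j^\alpha$,
$$\inf_j\bigl\|L^{b_j}_{f-(P_f+\ii b_j)\tau+\ii w_jg}1\bigr\|_\infty>0$$
for every real H\"older $f$. Thus \eqref{two} fails for $B=1$ and every
$\nu\ge\alpha$.
\end{prop}

\begin{proof}
For $\alpha=1$ take $g=\tau$ and use \eqref{rpf}. Let $\alpha<1$. We construct
Lipschitz functions $g_j$, starting with $g_0=0$. Given $g_{j-1}$, take $b_j$ so
large that $w_j|g_{j-1}|_1\le b_j$. On each maximal cylinder of diameter at most
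$1/b_j$, subtract a multiple of $2\pi$ from $b_j\tau-w_jg_{j-1}$ so as to obtain
a function $r_j$ with $\|r_j\|_\infty\le C$. Points of different such cylinders
satisfy $Cd\ge D>1/b_j$, so $|r_j|_1\le Cb_j$. Here $C$ does not depend on $j$.
Put $g_j=g_{j-1}+r_j/w_j$. Then $w_jg_j-b_j\tau$ takes values in $2\pi\Z$.

Require also $b_{j+1}\ge2b_j$, and let $g=\lim g_j$. Then
$$|g(x)-g(y)|\le C\sum_jb_j^{-\alpha}\min\bigl(1,b_jd(x,y)\bigr)
\le Cd(x,y)^\alpha$$
and $\|g-g_j\|_\infty\le Cb_{j+1}^{-\alpha}$. If $b_{j+1}$ is taken large enough
at each step, then $b_jw_j\|g-g_j\|_\infty\le1$. So every term in the sum
defining $L^{b_j}_{f-(P_f+\ii b_j)\tau+\ii w_jg}1$ has its argument in $[-1,1]$.
The real part of this sum is at least $(\cos1)L^{b_j}_{f-P_f\tau}1$, which is
bounded below by \eqref{rpf}.
\end{proof}

\noindent{\bf Remark.}
The example $g=\tau$, $w=b$, which corresponds to $G=1$, also contradicts Theorem
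6 of \cite{PeS1}, stated for all $|b|\le B|w|$. Away from this resonance, Theorem
\ref{tmain} does cover a case where $w$ is the leading parameter. Let $f,g$ be
Lipschitz, with $[g-\lambda\tau]_1\le\kappa(1)|\lambda|/2$ for some real
$\lambda\ne0$. Take $\psi=w(g-\lambda\tau)$ and the frequency $b'=b-\lambda w$.
This gives \eqref{two}, with $b'$ replacing $b$ in the norms and in $|b|^\ep$,
whenever $|b'|\ge\max(b_0,|\lambda w|/2)$.

\section{Continuation of the zeta function}

\begin{proof}[Proof of Theorem \ref{tzeta}]
Consider first the symbolic function
$$\zeta_\sigma(s,z)=\exp\sum_{n\ge1}\frac1nZ_n(f-s\tau+zg).$$
Write $s=P_f+a+\ii b$, $z=c+\ii w$ and $u=f-(P_f+a)\tau+cg$. The series converges
locally uniformly where $\Pr(u)<0$, in particular for
$a>|z|\,\|g\|_\infty/\min\tau$.

Choose $\alpha$ with $[f]^D_\alpha,[g]^D_\alpha<\infty$. For $|a|,|z|\le1$ and
$|b|$ larger than some $b_1$, the $D$-version of Theorem \ref{tmain} applies with
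$\psi=wg$ and $\beta=\nu=\alpha$. Lemma \ref{lruelle} then gives
$$|Z_n(f-s\tau+zg)|\le
C|b|^{1+\ep}\,n\bigl(e^{\Pr(u)}\max(\rho,\gamma_0^{-\alpha})\bigr)^n .$$
If $|a|$ and $|z|$ are small, the number in parentheses is uniformly less than
$1$. So in this region $\zeta_\sigma$ is analytic and non-zero, and
$\log\zeta_\sigma=O(|b|^{1+\ep})$.

For $|b|\le b_1$ we use the classical local result
\cite[Chapter 5 and Theorem 6.4]{PP}. For a weak mixing flow it states that
$\zeta_\sigma$ has a non-zero analytic extension to a neighbourhood of each point
$(P_f+\ii b,0)$ with $b\ne0$, and that $(1-e^{\Pr(f-s\tau+zg)})\zeta_\sigma(s,z)$
has such an extension near $(P_f,0)$. Here the pressure is continued
analytically. At $(P_f,0)$ its derivative in $s$ is $-\int\tau\,d\mu\ne0$. By the
implicit function theorem, $1-e^{\Pr(f-s\tau+zg)}$ is $s-s(z)$ times a non-zero
analytic function. Covering the segment $|b|\le b_1$ by finitely many of these
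neighbourhoods proves the theorem for $\zeta_\sigma$.

It remains to account for orbits through the boundaries of the rectangles. By the
Bowen--Manning formula (\cite{B}, \cite[Chapter 9]{PP}), $\zeta/\zeta_\sigma$ is
a finite product of factors $\zeta_j^{\pm1}$. Each $\zeta_j$ is the weighted zeta
function of a symbolic flow with a finite-to-one semi-conjugacy onto a proper
closed invariant subset of $\Lambda$. The equilibrium state of $F$ is unique and
has full support, so the pressure of $F$ on such a subset is less than $P_f$.
Hence, for small $\eta_0$, the products $\zeta_j$ converge absolutely when
$\Re s\ge P_f-\eta_0$ and $|z|\le\eta_0$.
\end{proof}

\section{Appendix: Proofs of the two geometric lemmas}

\begin{proof}[Proof of Lemma \ref{lcyl}]
In each $[i]$ fix a point coding an interior point of $U_i$. Let $\cc$ have
length $n+1$, and let $\cc'\subset\cc$ have co-length $1$. Choose $x\in\cc'$ so
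that $\sigma^{n+1}x$ is one of the points just fixed, and put $t=\tau^n(x)-t_0$
with a large constant $t_0$. Only finitely many cylinders give $t\le0$, and for
them both claims are clear. So let $t>0$.

By the Markov property, if $\dd$ is a cylinder of length $m+1$ and $y\in\dd$,
then $\phi_{\tau^m(y)}(\pi\dd)$ is the image of $U_{y_m}$ under a local stable
holonomy. Apply this to $\cc'$, to $\cc$, and to a subcylinder $\dd\ni y$ of
$\cc$ of co-length $\ell$, and flow back to time $t$. The time
$\tau^{n+1}(x)-t$ is bounded, while $\tau^{n+\ell}(y)-t\ge\ell\min\tau-T$. Hence
$$B_t(\pi x,r)\subset\pi\cc',\qquad\pi\cc\subset B_t(\pi x,\ep_0/2),\qquad
\pi\dd\subset B_t(\pi y,r_\ell),$$
where $r>0$ and $r_\ell\to0$ do not depend on the cylinders. The first half of
(C) gives
$$\diam\cc\le\diam B_t(\pi x,\ep_0)\le R\diam\cc',$$
which proves (a). Given $\ep$, the second half of (C) gives, for large $\ell$,
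\[
\diam\dd\le\ep\diam B_t(\pi y,\ep_0/2)\le\ep\diam B_t(\pi x,\ep_0)
\le\ep R\diam\cc .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{luni}]
For nearby $p,p'\in\Lambda$ on one unstable manifold, and for $x,x'\in X$ with
$x_0=x_0'$, put
$$\Omega_r(p,p')=\sup_{y\in\Lambda\cap W^s_r(p)}|\Delta(p',y)|,\qquad
\Omega(x,x')=\sup_{\xi,\xi'}|\Delta_\xi(x,x')-\Delta_{\xi'}(x,x')| .$$
Every $x\in\cc$ is at distance at least $\frac12\diam\cc$ from some point of
$\cc$. So it suffices to prove that $d\le C\Omega$. Fix a small $r>0$.

\smallskip
{\it Step 1. We have $d\le C\Omega_r$ on some non-empty open subset $V$ of
$\Lambda\cap W^u_{\ep_0}(p_0)$.}

Work in the chart $\exp^u_{p_0}$, on a small open neighbourhood $V_0$ of $p_0$ in
$\Lambda\cap W^u_{\ep_0}(p_0)$. Cover the unit sphere by small open caps
$O_1,\dots,O_J$. Since $\theta_0<1$, we can take $V_0$ and the caps so small that
the angle condition in (B) holds whenever, in the chart, the directions of $\eta$
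and $p'-p$ lie in the same $\overline{O_j}$.

Define non-empty open sets $V_0\supset V_1\supset\dots\supset V_J$ as follows. If
no point of $V_{j-1}$ has a vector tangent to $\Lambda$ with direction in
$\overline{O_j}$, call $O_j$ {\it void} and put $V_j=V_{j-1}$. Otherwise apply
(B) to such a point and vector, with $\ep$ much smaller than $r$ and so small
that $\tilde p\in V_{j-1}$. Let $V_j$ be a small neighbourhood of $\tilde p$.
Then $d(p,p')\le C\Omega_r(p,p')$ for all $p,p'\in V_J$ such that the direction
of $p'-p$ lies in a cap which is not void.

Let $Q_m$ be the set of $p\in V_J$ for which there is no $p'\in V_J$ with
$0<|p'-p|<1/m$ and with the direction of $p'-p$ in a void cap. The caps are open,
so $Q_m$ is closed in $V_J$. The sets $Q_m$ cover $V_J$, since a point outside
all of them would have a tangent direction in the closure of a void cap. By
Baire's theorem, some $Q_m$ contains a non-empty open set $V$, and we may take
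its diameter in the chart less than $1/m$. No pair of points of $V$ has its
direction in a void cap, which proves the claim.

\smallskip
{\it Step 2. We have $d\le C\Omega$ on some cylinder.}

Points with dense forward orbit are dense in $\Lambda$, and they form a set
saturated by weak stable manifolds. So $V$ contains such a point $p_*$. Choose a
large $t$ for which $\phi_t(p_*)$ lies in $R_1$, close to a fixed interior point.
The map $\phi_t$ is bi-Lipschitz and contracts stable manifolds. It preserves
$\Delta(p',y)$ for $p,p'\in V$ close enough to $p_*$ and
$y\in\Lambda\cap W^s_r(p)$. Hence $d\le C\Omega_{r'}$ on a small neighbourhood
$V'$ of $\phi_t(p_*)$ in $\phi_t(V)$. Here $r'$ is so small that all the points
involved lie in a flow box over the interior of $R_1$.

Let $p,p'\in V'$ and $y\in\Lambda\cap W^s_{r'}(p)$. Write $p=\phi_s(\bar p)$,
$y=\phi_s(\bar y)$ and $p'=\phi_{s'}(\bar p')$, with $s,s'$ small and
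$\bar p,\bar y,\bar p'\in R_1$. Let $x,x'\in X$ code the projections of
$\bar p,\bar p'$ to $U_1$. For a suitable past $\xi$, the points $\bar y$ and
$[\bar p',\bar y]$ have the two-sided codes $\xi x$ and $\xi x'$. Flowing them
backwards for the times $\tau^n(\xi_nx)$ and $\tau^n(\xi_nx')$, respectively,
gives points whose distance tends to $0$. Thus
$\Delta(\bar p',\bar y)=\Delta_\xi(x,x')$, and so
$$\Delta(p',y)=\Delta_\xi(x,x')+s-s' .$$
For $y=p$ the left side is $0$. Subtracting this case, we get
$\Omega_{r'}(p,p')\le\Omega(x,x')$. The map $p\mapsto\pi x$ is a local stable
holonomy from $V'$ onto an open subset of $U_1$, and it is Lipschitz by (A). This
subset contains the image of a cylinder $[v_*]$, and $d\le C\Omega$ on $[v_*]$.

\smallskip
{\it Step 3. We have $d\le C\Omega$ everywhere.}

For each symbol $i$ fix a word $v$ which begins with $v_*$ and can be followed by
$i$. For $x,x'\in[i]$, \eqref{hyp}, Step 2 and \eqref{coc} give
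\[
d(x,x')\le Cd(vx,vx')\le C\Omega(vx,vx')\le C\Omega(x,x').\qedhere
\]
\end{proof}

\end{document}
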